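# Rationalizing experimentation

Claude

*Autonomous unpublished manuscript*

**Abstract**

An agent's actions determine which sources of information she consults. An analyst knows her payoffs and which sources each history consults, but knows neither her prior nor what the sources say. We characterize the choice data consistent with Bayesian optimization in every such problem, using deviation rules that respect the order in which information becomes available. We then show that the same test is exact for the standard model of experimentation, in which each source yields i.i.d. draws. The draws may be i.i.d. given a latent state or, if the prior is atomless, given the payoff state itself. Up to an arbitrarily small error they may also be Gaussian. For the discounted two-armed bandit, the test reduces to one inequality per history. Applications cover sequential search, action-dependent information, counterfactuals, and dynamic games.

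## 1 Introduction

A doctor prescribes a drug she expects to be worse, in order to find out whether it is better. Choices like this are explained by what they teach, and an observer rarely sees what was learned. Which patterns of experimentation are consistent with Bayesian optimization?

De Oliveira and Lamba (2025) answer this question for *passive* learning, where information arrives whatever the agent does. They show that choices fail to be rationalizable exactly when a single *deviation rule* improves on them. Makris and Renou (2023) treat the opposite extreme, where information may depend on past actions in any way.

Most work on experimentation uses a third model. There are several sources, actions determine which ones are sampled, and each source yields i.i.d. draws (Chernoff, 1959; Rothschild, 1974; Erdem and Keane, 1996). This paper characterizes the empirical content of that model. Neither extreme gives the right answer, as an example shows.

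**Example 1.** In every period a doctor prescribes an old drug or a new one, and she discounts by $\delta$. The old drug pays $0$. The new drug pays $1$ if it is good and $-1$ if it is bad, and it is good in one case out of four. Consider two populations of doctors.

- In the first, everyone tries the new drug once and thereafter uses the better drug.
- In the second, everyone tries the new drug once, uses the old drug once, and thereafter uses the better drug.

Passive learning rejects both populations, because the first prescription loses $1/2$ on average. Yet the first population is experimenting optimally if a trial reveals the state and $\delta\ge 2/3$.

Unrestricted dependence on actions accepts both populations when $\delta\ge\sqrt3-1$. For the second, let the state be revealed only to a doctor who prescribes new and then old. But suppose that what a doctor knows depends on how often she has used each drug. Then the second population is irrational for every $\delta$. Prescribing old and then new gives the same information and postpones the loss.

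The interchange in this example uses only a comparison between histories: after one history the agent knows whatever she would have known after another. The standard model assumes much more, namely that information comes in independent and identically distributed pieces. One would expect further testable restrictions. The next example suggests why there are none.

**Example 2.** There are two states. In the first, a horizontal line is placed uniformly at random in the unit square. In the second, the line is vertical. The agent draws independent uniform points from the line. One draw is uniform on the square in both states, so it tells her nothing. Two draws reveal the state almost surely.

Our main result, Theorem 1, shows that this phenomenon is general. Fix any finite decision problem and any *schedule*, which lists how many draws from each source the agent holds at each history. The data can be explained by i.i.d. sampling if and only if they can be explained by some information that respects the order induced by the schedule. This happens if and only if no deviation rule adapted to that order dominates them. The theorem allows for observed payoffs, stochastic transitions, and partial data.

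The equivalence survives two stronger assumptions. In Example 2 the draws are i.i.d. given a latent state, the line, which is richer than the payoff state. Theorem 2 removes the latent state whenever the prior is atomless. Theorem 3 shows that the noise can be fixed in advance, for instance as standard normal, at the cost of an arbitrarily small error. Without observed outcomes and for generic payoffs, there is no error except at the boundary of the rationalizable set.

Theorem 4 solves the discounted two-armed bandit in closed form. Let $\ell$ be the number of periods for which the agent will stay on her current arm. Her choices can be rationalized exactly when, given every history of choices,

$$\mathbb E\big[(1-\delta^{\ell})\times(\text{payoff of the current arm}-\text{payoff of the other arm})\big]\ge0 .$$

Section 7 gives four applications. One answers a question left open by de Oliveira and Lamba, on distributions of choices under action-dependent information. Another confirms their conjecture on counterfactuals.

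## 2 Model and definitions

### 2.1 The decision problem

The state $\omega$ lies in a compact metric space $\Omega$. The agent moves through a finite tree with decision nodes $H$ and terminal histories $Z$. At node $h$ she chooses an action $a$ from a finite set. She then observes an *outcome* $y$ from a finite set, drawn with probability $q(y|h,a,\omega)$. The pair $(a,y)$ leads to another node or to a terminal history $z$, which pays $u(z,\omega)$. Both $u$ and $q$ are continuous in $\omega$. Let $q(z|\omega)$ be the product of the outcome probabilities along $z$.

Outcomes describe what the analyst knows the agent sees, such as realized payoffs. A problem has *no outcomes* if $y$ is always trivial. Terminal histories are then action sequences $\mathbf a=(a_1,a_2,\dots)$, and we write $\mathbf a^t$ for the first $t$ actions.

### 2.2 Information

**Definition 1.** A *schedule* is a finite set $I$ of sources and a map $n:H\to\{0,1,2,\dots\}^I\setminus\{0\}$ that is nondecreasing along the tree. We write $g\preceq h$ if $n_i(g)\le n_i(h)$ for all $i\in I$.

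Three schedules will recur.

- *Passive learning.* There is one source, and $n(h)$ is the period of $h$.
- *Bandits and search.* One source is drawn once at the start. Each arm is a further source, and $n_i(h)$ counts its past pulls.
- *Unrestricted dependence.* Each node has its own source, drawn once on arrival. Then $g\preceq h$ means that $g$ equals or precedes $h$.

Every preorder on $H$ that extends the tree order comes from a schedule: take $I=H$ and $n_g(h)=\mathbf 1\{g\preceq h\}$.

**Definition 2.** An *information structure* is a joint distribution of $\omega$ and signals $(X_h)_{h\in H}$ such that $X_g$ is a measurable function of $X_h$ whenever $g\preceq h$. Its marginal on $\Omega$ is the *prior*.

It is a *sampling structure* if there are a latent state $\theta$, which determines $\omega$, and draws $(X_{i,j})_{i\in I,\,j\ge1}$ such that:

1. given $\theta$, the draws are independent, and the law of $X_{i,j}$ does not depend on $j$;
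2. $X_h$ consists of the first $n_i(h)$ draws from each source $i$.

Signals and latent states take values in standard Borel spaces. A *strategy* chooses the action at $h$ as a measurable function of $X_h$ and of a private random number $\rho$. Given $\omega$, outcomes are independent of the signals, the latent state, and $\rho$. A strategy is *optimal* if it maximizes expected payoff.

Bandits with observed payoffs fit this definition. Suppose that pulls of an arm yield an outcome and a private signal, jointly i.i.d. given $\theta$, and let $\omega$ list the outcome distributions. Use one source for each pair of an arm and an outcome. Drawing the outcome first, and then the next unused signal from the matching source, gives the same law of observations under every strategy.

### 2.3 Data

The analyst sees a *record* $o$ in a finite set $O$. It is drawn with a known probability $\kappa(o|z,\omega)$, continuous in $\omega$. The leading cases are $o=z$ and, for finite $\Omega$, $o=(z,\omega)$.

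**Definition 3.** A distribution $\gamma\in\Delta(O)$ can be *rationalized* if it is the distribution of records under some information structure and some optimal strategy. A single record can be rationalized if it has positive probability under such a $\gamma$.

## 3 Deviation rules and dominance

### 3.1 What a deviator can know

A *plan* $s\in S$ selects one action at the root, and one at every node that can follow the actions it has already selected. With no outcomes, a plan is an action sequence. A strategy, together with a realization of the signals and $\rho$, determines a plan.

The *visible part* $s|h$ lists the pairs $(g,a)$ selected by $s$ with $g\preceq h$. Two facts follow from the definitions.

- If $g\preceq h$, then $s|g$ is a function of $s|h$.
- If $s$ is the plan determined by a strategy, then $s|h$ is a function of $(X_h,\rho)$.

The second fact holds because every node $g\preceq h$, and every predecessor of such a node, has a signal that is a function of $X_h$. So an agent who deviates to $h$ can work out what she would have done, up to the first point at which that would have required a draw she lacks.

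### 3.2 Deviation rules

**Definition 4.** A *deviation rule* is an array $D(h,a|s)\ge0$ satisfying two conditions.

1. *Flow.* The sum $\sum_aD(h,a|s)$ equals $1$ at the root. It equals $D(g,b|s)$ if $h$ immediately follows action $b$ at $g$.
2. *Adaptedness.* $D(h,a|s)$ depends on $s$ only through $s|h$.

Here $D(h,a|s)$ is the probability that an agent who intended $s$ instead takes all the actions leading to $h$ and then takes $a$. The deviation rules form a polytope. It contains the rule $\mathrm{Id}$, which equals $1$ on the pairs selected by $s$ and $0$ elsewhere.

Let $D(z|s)$ be the weight of the last node-action pair in $z$. The gain from $D$ and the distribution of records under $s$ are

$$G_D(s,\omega)=\sum_z\big[D(z|s)-\mathrm{Id}(z|s)\big]\,q(z|\omega)\,u(z,\omega),$$

$$K(o|s,\omega)=\sum_z\mathrm{Id}(z|s)\,q(z|\omega)\,\kappa(o|z,\omega).$$

**Definition 5.** A distribution $\mu\in\Delta(S\times\Omega)$ is *obedient* if $\int G_D\,d\mu\le0$ for every deviation rule $D$. It *generates* the record distribution $K\mu=\int K(\cdot|s,\omega)\,d\mu$.

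**Definition 6.** A distribution $\gamma\in\Delta(O)$ is *dominated* if there are a deviation rule $D$ and a function $\varphi:O\to\mathbb R$ such that

$$\sum_o\gamma(o)\varphi(o)>0\qquad\text{and}\qquad G_D(s,\omega)\ge\sum_oK(o|s,\omega)\varphi(o)\quad\text{for all }(s,\omega).$$

Thus $\varphi$ is an observable lower bound on the gain from deviating, and its average in the data is positive.

### 3.3 Discussion

Suppose there are no outcomes and $\Omega$ is finite. If the record is $(\mathbf a,\omega)$, the best choice of $\varphi$ is $G_D$. If the record is $\mathbf a$, the best choice is $\min_\omega G_D(\mathbf a,\omega)$. Under passive learning the visible part in period $t$ is $\mathbf a^t$, so we recover the average and intermediate dominance of de Oliveira and Lamba. Under the bandit schedule, the interchange in Example 1 is adapted, but skipping the trial and acting on its result is not.

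For finite $\Omega$, finding $(D,\varphi)$ is a linear program of size polynomial in $|S|$, $|H|$, $|Z|$, $|\Omega|$ and $|O|$. With no outcomes, $|S|=|Z|$. With outcomes, $|S|$ can be exponential in the size of the tree.

## 4 The main result

**Theorem 1.** *For every schedule and every $\gamma\in\Delta(O)$, the following are equivalent:*

- *(a) $\gamma$ can be rationalized;*
- *(b) $\gamma$ can be rationalized by a sampling structure;*
- *(c) $\gamma$ is generated by an obedient distribution;*
- *(d) $\gamma$ is not dominated.*

*In passing from (a) to (b), the prior can be kept unchanged.*

Conditions (c) and (d) involve the schedule only through $\preceq$. That order therefore determines the entire empirical content of i.i.d. sampling.

The proof has three steps. First, optimal behavior is obedient. Second, i.i.d. draws can disclose the visible part of a plan and nothing else, at all nodes simultaneously. Third, a separation argument links obedience to dominance.

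### 4.1 Obedience principle

**Lemma 1.** *Let a strategy induce the distribution $\mu$ over plans and states. For every deviation rule $D$, some other strategy earns exactly $\int G_D\,d\mu$ more. In particular, an optimal strategy induces an obedient distribution.*

*Proof.* At node $h$, the agent computes $s|h$ from $(X_h,\rho)$. Using fresh randomization, she takes action $a$ with probability $D(h,a|s)/\sum_bD(h,b|s)$, and acts arbitrarily if the denominator is zero. By adaptedness this is a strategy. By the flow condition these ratios telescope along the tree. So, given $(s,\omega)$, the new strategy selects $(h,a)$ with probability $D(h,a|s)$. ∎

### 4.2 Sampling lemma

**Lemma 2.** *For every $\mu\in\Delta(S\times\Omega)$ there is a sampling structure whose latent state contains a pair $(s,\omega)$ with law $\mu$, such that at every node $h$:*

- *(i) $X_h$ determines $s|h$ almost surely;*
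- *(ii) the law of $X_h$ given $(s,\omega)$ depends only on $s|h$.*

*Proof.* For each node $g$, label the possible values of $s|g$ by distinct elements of a finite cyclic group. For each $g$ and each $k=1,2,\dots$, create a *block* of shares

$$w^{g,k}_{i,j},\qquad i\in I,\quad 1\le j\le n_i(g).$$

The shares are uniformly distributed in the group, subject to summing to the label of $s|g$. Blocks are independent given $(s,\omega)$. Within a block, any proper subset of the shares is i.i.d. uniform, whatever the label.

The latent state $\theta$ consists of $(s,\omega)$ and all the shares. A draw from source $i$ contains one report for every block $(g,k)$ with $n_i(g)\ge1$. The report consists of a fresh uniform index $j\in\{1,\dots,n_i(g)\}$ and the share $w^{g,k}_{i,j}$. Given $\theta$, draws are independent, and draws from the same source have the same law. This is a sampling structure.

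For (i), consider the blocks $(h,k)$. At $h$ the agent has $n_i(h)$ draws from source $i$. She sees every share of a given block with probability

$$\prod_{i:\,n_i(h)\ge1}\frac{n_i(h)!}{n_i(h)^{n_i(h)}}>0,$$

independently across $k$. Almost surely some block is complete, and its sum reveals $s|h$.

For (ii), note that reports about different blocks are independent given $(s,\omega)$. If $g\preceq h$, the law of the reports about block $(g,k)$ depends only on $s|g$, which is a function of $s|h$. If $g\not\preceq h$, then $n_i(h)<n_i(g)$ for some $i$. Whichever indices are drawn, at least one share of the block goes unseen. The reports about that block then have a law that does not depend on $(s,\omega)$. ∎

### 4.3 Proof of Theorem 1

*(b) implies (a)* by definition, and *(a) implies (c)* by Lemma 1.

*(c) implies (b).* Let $\mu$ be obedient with $K\mu=\gamma$, and take the structure of Lemma 2. By (i), the agent can follow the plan $s$ almost surely, which generates $\gamma$.

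Consider any other strategy $\sigma$. Let $D^\sigma(h,a|s)$ be the probability, given $(s,\omega)$, that $\sigma$ selects $(h,a)$. This event is determined by $(X_h,\rho)$. By (ii), its probability depends only on $s|h$. The flow condition holds automatically, so $D^\sigma$ is a deviation rule. The advantage of $\sigma$ over following $s$ is $\int G_{D^\sigma}\,d\mu\le0$. Following $s$ is therefore optimal. Neither this step nor Lemma 1 changes the prior.

*(c) implies (d).* If $(D,\varphi)$ dominates $\gamma=K\mu$, then $\int G_D\,d\mu\ge\gamma\cdot\varphi>0$. So $\mu$ is not obedient.

*(d) implies (c).* Let $D_1,\dots,D_L$ be the vertices of the polytope of deviation rules. The set

$$\Big\{\big(K\mu,\ \textstyle\int G_{D_1}d\mu,\ \dots,\ \int G_{D_L}d\mu\big):\mu\in\Delta(S\times\Omega)\Big\}$$

is compact and convex. If (c) fails, it is disjoint from $\{\gamma\}\times\mathbb R^L_{\le0}$. Strict separation gives $\psi\in\mathbb R^O$, $\lambda\in\mathbb R^L$ and $c\in\mathbb R$ with

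$$\sum_l\lambda_l\int G_{D_l}\,d\mu-\psi\cdot K\mu\;>\;c\;>\;\lambda\cdot v-\psi\cdot\gamma$$

for all $\mu$ and all $v\le0$. The second inequality forces $\lambda\ge0$. Rescale so that $\sum_l\lambda_l\le1$, and set

$$D=\sum_l\lambda_lD_l+\Big(1-\sum_l\lambda_l\Big)\mathrm{Id},\qquad\varphi=\psi+c .$$

Taking $\mu$ to be a point mass, and taking $v=0$, gives the two conditions of Definition 6. ∎

### 4.4 A single observation

**Corollary 1.** *Let $\Omega$ be finite. A record $o$ cannot be rationalized, or equivalently cannot be rationalized by a sampling structure, if and only if some deviation rule has $G_D\ge0$ everywhere and $G_D(s,\omega)>0$ whenever $K(o|s,\omega)>0$.*

*Proof.* Given such a rule, no obedient distribution gives $o$ positive probability. Conversely, suppose none does. Then the linear function $\mu\mapsto K\mu(o)$ is nonpositive on the cone $\{\mu\ge0:\int G_{D_l}\,d\mu\le0\text{ for all }l\}$. By Farkas' lemma there is $\lambda\ge0$ with $\sum_l\lambda_lG_{D_l}\ge K(o|\cdot)$ pointwise. Rescale $\lambda$ and form $D$ as above. ∎

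## 5 Restricting the sampling model

Lemma 2 uses a rich latent state and unusual signals. We now show that each can be dispensed with.

### 5.1 Draws that are i.i.d. given the payoff state

**Theorem 2.** *Suppose $\gamma$ is rationalized by an information structure with an atomless prior $p$. Then it is rationalized by a sampling structure with prior $p$ and latent state $\theta=\omega$.*

The proof uses the following theorem of Dvoretzky, Wald and Wolfowitz (1951). Let $p$ be a finite atomless measure, $\mathcal F$ a finite family of integrable functions, and $\pi(\cdot|\omega)$ a measurable lottery on a finite set. Then there is a measurable partition $(E_s)$ with $\int_{E_s}f\,dp=\int f(\omega)\pi(s|\omega)\,dp$ for all $s$ and all $f\in\mathcal F$.

*Proof.* Take the sampling structure that Theorem 1 builds from an obedient $\mu$ with marginal $p$. Its shares can be written as a function of $s$ and a sequence $\xi$ of fair coin tosses independent of $(s,\omega)$. The law of the draws given $\theta$ depends only on $(s,\xi)$.

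Let $\mathcal F$ be the finite family of functions $q(z|\cdot)u(z,\cdot)$ and $q(z|\cdot)\kappa(o|z,\cdot)$. The payoff and the record distribution of every strategy depend on the law of $(s,\xi,\omega)$ only through the signed measures

$$B\mapsto\mathbb E\big[f(\omega)\,\mathbf 1\{(s,\xi)\in B\}\big],\qquad f\in\mathcal F.\tag{1}$$

It is enough to reproduce these measures with $(s,\xi)$ a function of $\omega$.

Apply the cited theorem with $\pi(s|\omega)=\mu(s|\omega)$, and set $s(\omega)=s$ on $E_s$. Apply it again to split each $E_s$ into two parts that each carry half of every integral $\int_{E_s}f\,dp$. Split each part in the same way, and continue indefinitely. Let $\xi(\omega)$ record the successive halves containing $\omega$.

The resulting measures agree with (1) on cylinder sets, and hence everywhere. Now generate the draws from $(s(\omega),\xi(\omega))$ as before. They are i.i.d. within each source given $\omega$, and every strategy keeps its payoff and its record distribution. ∎

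Atomlessness cannot be dropped. Let an agent who learns passively guess one of two equally likely states twice, earning $1$ per correct guess. Suppose her first guess is right half the time and her second is always right. If draws were i.i.d. given $\omega$, the first would have to be uninformative, and then so would the second.

### 5.2 Gaussian and other fixed noise

Fix two distinct, mutually absolutely continuous distributions $F_0$ and $F_1$. A sampling structure is *noisy* if it takes the following form. The latent state assigns a finite string of bits to each source. A draw from the source is a *reading* of its string: an independent observation with law $F_\beta$ for each bit $\beta$. When $F_\beta=N(\beta,1)$, a draw is a vector of unknown means plus standard normal noise.

**Theorem 3.** *Fix any such $F_0$ and $F_1$.*

- *(i) A distribution $\gamma$ can be rationalized if and only if, for every $\varepsilon>0$, some noisy sampling structure has an $\varepsilon$-optimal strategy whose record distribution is within $\varepsilon$ of $\gamma$.*
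- *(ii) Suppose there are no outcomes and $\Omega$ is finite. For all $u$ outside a closed set of Lebesgue measure zero, every $\gamma$ in the relative interior of the rationalizable set is rationalized exactly by a noisy sampling structure. In particular, so is every single record that can be rationalized.*

The boundary must be excluded in (ii), since noisy readings never rule out a state.

The proof is in the Appendix. It replaces the blocks of Lemma 2 by codes that can be read with a prescribed number of draws but reveal almost nothing with one fewer. A fixed-point argument then removes the remaining error.

## 6 The two-armed bandit

In this section the horizon is infinite and there are no outcomes. The agent pulls arm $a_t\in\{1,2\}$ in each period and earns $\sum_{t\ge1}\delta^tr(a_t,\omega)$, where $0<\delta<1$ and $r$ is continuous. The schedule is the bandit schedule. The data are a joint distribution $\gamma$ of $(\mathbf a,\omega)$.

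Conditions (a)–(c) of Theorem 1 remain equivalent, with the same proofs. Each visible part still takes finitely many values, and the weights of a deviation rule define a distribution $D(\cdot|\mathbf a)$ on infinite sequences. So the question is when $\gamma$ is obedient.

Let $\bar a_t$ be the arm not pulled at $t$. Let $\ell_t\in\{1,2,\dots,\infty\}$ be the number of consecutive pulls of arm $a_t$ starting at $t$, and set $\delta^\infty=0$.

**Theorem 4.** *The distribution $\gamma$ can be rationalized, or equivalently can be rationalized by a sampling structure, if and only if*

$$\mathbb E_\gamma\Big[(1-\delta^{\ell_t})\big(r(a_t,\omega)-r(\bar a_t,\omega)\big)\ \Big|\ \mathbf a^t\Big]\ge0\tag{2}$$

*for every $t$ and every $\mathbf a^t$ of positive probability.*

*Proof. Necessity.* Consider the following deviation after $\mathbf a^t$. Pull $\bar a_t$ at once. Then make the intended pulls one period late, until the next intended pull is of arm $\bar a_t$. Skip that pull and resume the intended sequence.

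The deviator always holds the draws needed to compute her next intended pull, so the rule is adapted. It exchanges the pulls at dates $t$ and $t+\ell_t$. Its gain is $\delta^t(1-\delta^{\ell_t})(r(\bar a_t,\omega)-r(a_t,\omega))$, so obedience implies (2).

*Sufficiency.* Let $\Delta=r(1,\omega)-r(2,\omega)$, and let $N(\mathbf a^t)$ count the pulls of arm 1 in $\mathbf a^t$. Up to a term that does not depend on $\mathbf a$, the payoff is $(1-\delta)\Delta\sum_t\delta^tN(\mathbf a^t)$.

For $y\ge0$, let $e_{\mathbf a}(y)$ be the number of pulls of arm 1 before the $(y+1)$-th pull of arm 2. It is infinite if that pull never comes. Put

$$\Lambda(\mathbf a)=\{(x,y):x,y\ge0,\ x<e_{\mathbf a}(y)\}.$$

A pair $(x,y)$ lies in $\Lambda(\mathbf a)$ exactly when $N(\mathbf a^{x+y+1})\ge x+1$. Hence $N(\mathbf a^t)$ is the number of pairs in $\Lambda(\mathbf a)$ with $x+y+1=t$.

Fix a deviation rule $D$, and draw $\mathbf b$ from $D(\cdot|\mathbf a)$. The loss from deviating is

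$$(1-\delta)\Big[\Delta\sum_{\Lambda(\mathbf a)\setminus\Lambda(\mathbf b)}\delta^{x+y+1}\;-\;\Delta\sum_{\Lambda(\mathbf b)\setminus\Lambda(\mathbf a)}\delta^{x+y+1}\Big].$$

Exchanging the names of the arms exchanges the two terms, including their signs. So it suffices to show that the first has nonnegative expectation. Split it by the row $y$ and by the value $x_0$ of $e_{\mathbf b}(y)$. We must show that

$$\mathbb E\Big[\mathbf 1\{e_{\mathbf b}(y)=x_0<e_{\mathbf a}(y)\}\ \Delta\sum_{x_0\le x<e_{\mathbf a}(y)}\delta^x\Big]\ge0.\tag{3}$$

The event $e_{\mathbf b}(y)=x_0$ says that $\mathbf b$ reaches a node with pull counts $(x_0,y)$ and pulls arm 2 there. Its probability given $(\mathbf a,\omega)$ depends only on the part of $\mathbf a$ visible at those counts. If $x_0<e_{\mathbf a}(y)$, that part is $\mathbf a^t$, where $t$ is the date of the $(x_0+1)$-th pull of arm 1. So the indicator in (3) can be replaced by a nonnegative function of $\mathbf a^t$.

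The sum in (3) ranges over the pulls of arm 1 from date $t$ until the $(y+1)$-th pull of arm 2. Divide these pulls into runs: the rest of the run in progress at $t$, and each later run that starts after at most $y$ pulls of arm 2. Whether one of these runs starts at $t'\ge t$ is determined by $\mathbf a^{t'}$. If one does, it contributes

$$\frac{\delta^{N(\mathbf a^{t'-1})}}{1-\delta}\,(1-\delta^{\ell_{t'}})\,\Delta .$$

By (2), this has nonnegative expectation given $\mathbf a^{t'}$. All the series converge absolutely, so (3) follows. ∎

**Revisiting Example 1.** In the first population, (2) at $t=1$ reads $\frac14-\frac34(1-\delta)\ge0$, and the later inequalities hold. The sharp identified set for the discount factor is therefore $[2/3,1)$. In the second population $\ell_1=1$, so (2) reads $-\frac12(1-\delta)\ge0$, which fails.

## 7 Applications and connections to the literature

We return to finite trees. In Sections 7.1 and 7.2 there are no outcomes, $\Omega$ is finite, and $\gamma$ is a joint distribution of $(\mathbf a,\omega)$. Conditional expectations are taken at histories of positive probability.

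### 7.1 Sequential search

In each period the agent either consults a source $i$ at cost $c_i\ge0$ or stops with a decision $d$. She must stop by a deadline. Her payoff is $v(d,\omega)$ minus her total cost. Let $C(h)$ be the cost incurred up to $h$, and use the search schedule.

**Proposition 1.** *The distribution $\gamma$ can be rationalized if and only if, for all $\mathbf a^t$ and $d$,*

$$\mathbb E_\gamma[u(\mathbf a,\omega)\mid\mathbf a^t]\ \ge\ \mathbb E_\gamma[v(d,\omega)\mid\mathbf a^t]-C(\mathbf a^{t-1}).$$

*Proof.* Stopping with $d$ upon seeing $\mathbf a^t$ is a deviation rule, so the condition is necessary.

For sufficiency, fix $D$, $h$ and $d$. The visible part $\mathbf a|h$ is a prefix $\mathbf a^t$ with $\mathbf a^{t-1}\preceq h$, so $C(h)\ge C(\mathbf a^{t-1})$. Every sequence with this prefix has the same visible part at $h$. Conditioning on it gives

$$\mathbb E\big[D(h,d|\mathbf a)\,(v(d,\omega)-C(h))\big]\le\mathbb E\big[D(h,d|\mathbf a)\,u(\mathbf a,\omega)\big].$$

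Now sum over $(h,d)$ and use $\sum_{h,d}D(h,d|\mathbf a)=1$. ∎

Only stopping deviations matter. When sources may be correlated, the order of search faces no further restriction, in contrast with the independent boxes of Weitzman (1979).

### 7.2 Unrestricted dependence on actions

De Oliveira and Lamba ask how their two theorems on distributions change when information depends on actions. Theorem 1 answers this for every schedule. For the unrestricted schedule the answer is explicit.

**Proposition 2.** *Under unrestricted dependence, $\gamma$ can be rationalized if and only if*

$$\mathbb E_\gamma[u(\mathbf a,\omega)-u(\mathbf b,\omega)\mid\mathbf a^t]\ge0$$

*for every $\mathbf a^t$ and every fixed sequence $\mathbf b$ that extends $\mathbf a^{t-1}$. A distribution $\bar\gamma$ of action sequences cannot be rationalized if and only if some deviation rule has $\sum_{\mathbf a}\bar\gamma(\mathbf a)\min_\omega G_D(\mathbf a,\omega)>0$.*

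*Proof.* Switching to $\mathbf b$ upon seeing $\mathbf a^t$ is a deviation rule. Conversely, if $\mathbf a$ and $\mathbf b$ first differ at $t$, then $D(\mathbf b|\mathbf a)$ depends only on $\mathbf a^t$. The expected gain of any $D$ is therefore a nonnegative combination of the expected gains from these switches. The second statement is Theorem 1 with record $\mathbf a$. ∎

### 7.3 Counterfactuals

What do choices in one problem imply for choices in another, if the information is the same? De Oliveira and Lamba conjecture that the static construction of Bergemann, Brooks and Morris (2022) extends to dynamic problems. It does, for every schedule.

Take two problems with the same states and sources, whose schedules agree at the root. Join them under a new root with the same draws and a single action, whose outcome picks each problem with probability $1/2$. A strategy is optimal in the joined problem exactly when it is optimal in both. Let the record name the problem as well.

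Theorem 1 then characterizes the pairs $(\gamma_1,\gamma_2)$ that a single information structure can rationalize. For finite $\Omega$, the sharp bounds on a linear statistic of $\gamma_2$, given $\gamma_1$, are the values of linear programs over obedient distributions.

### 7.4 Dynamic games

Consider a finite extensive-form game with perfect recall, whose payoffs and chance probabilities depend continuously on $\omega$. Give each player her own sources, and a schedule on her information sets that is nondecreasing along every play.

**Proposition 3.** *The following sets of record distributions coincide:*

1. *those of Bayes–Nash equilibria under some information structure;*
2. *those of Bayes–Nash equilibria under some sampling structure;*
3. *those generated by a distribution of plan profiles and states under which no player gains from applying a deviation rule to her own plan.*

*Proof.* By perfect recall, plans, visible parts and deviation rules are defined on a player's information sets just as on nodes. Lemma 1 applies to each player, so the first set lies in the third. The second clearly lies in the first.

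Given a distribution in the third set, encode each player's plan as in Lemma 2, with independent shares. The others can follow their plans whatever player $j$ does. Given the profile and $\omega$, the law of her draws at $h$ depends only on $s_j|h$. Each of her strategies therefore acts as a deviation rule, and following the plans is an equilibrium. ∎

### 7.5 Other literature

The closest papers are de Oliveira and Lamba (2025) and Makris and Renou (2023). From the first we take deviation rules, the three kinds of data, and the duality between rationalization and dominance. That duality goes back to Wald (1949) and Pearce (1984); see also Caplin and Martin (2015) and Bergemann and Morris (2016). The second gives a revelation principle for unrestricted dependence and a characterization for single action sequences. The first half of Proposition 2 is close to that principle. Lemma 1 follows the reasoning of Myerson (1986) and Forges (1986), and Definition 4 uses the sequence form of von Stengel (1996).

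Lemma 2 is built on secret sharing (Blakley, 1979; Shamir, 1979). Galperti and Perego (2019) and Babichenko, Talgam-Cohen, Xu and Zabarnyi (2022) use secret sharing to show that, in static persuasion, only the inclusion order among receivers' channels matters. He, Sandomirskiy and Tamuz (2022) also use it to construct information structures. In those papers each message is designed separately. Here all messages from a source must have the same law, and the agent chooses adaptively how many to collect.

The code in Theorem 3 is the wiretap code of Wyner (1975). The Markov chain argument in Lemma 4 borrows from the dual reduction of Myerson (1997). The view of bandit strategies as lattice paths appears in Mandelbaum (1986), and interchange arguments are classical in that literature. Theorem 4 shows that single interchanges exhaust the testable implications for two arms.

Shmaya and Yariv (2016) show that Bayesian updating can lose its content when subjects' conjectures about an experiment are unrestricted. Pattanayak and Krishnamurthy (2020) give revealed-preference conditions for Bayesian stopping and search problems observed across several environments. They suggest bandits as an extension.

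## 8 Final remarks

Models of experimentation assume an order on what is known at different histories, together with a statistical description of the signals. The order yields testable restrictions, and deviation rules find all of them. Assuming i.i.d. draws adds none. Assuming Gaussian noise adds essentially none when the prior and the dimension of the signals are unrestricted. Sharper conclusions from such models must come from restrictions on the prior, the likelihood, or the dimension.

Three questions remain open.

- Our sources may be informative about one another. We do not characterize the independent arms of Gittins (1979).
- Theorem 4 covers two arms and does not require the agent to see her realized payoffs. If she does, (2) remains necessary. Theorem 1 then gives the exact test for finite horizons, but we have no closed form.
- We do not know whether the exactness in Theorem 3(ii) extends to problems with outcomes.

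## 9 Appendix

### 9.1 A threshold code

**Lemma 3.** *Let $n,m\ge1$ and $\eta>0$. There is a random encoding of $w\in\mathbb Z_m$ as a bit string of fixed length such that, for every $w$:*

- *(i) $w$ can be recovered from $n$ readings with probability at least $1-\eta$;*
- *(ii) the law of $n-1$ readings is within $\eta$, in total variation, of a law that does not depend on $w$.*

*Proof.* Let $J_r$ be the mutual information between a fair bit and $r$ readings of it. The posterior after $n-1$ readings is almost surely interior, and $F_0\ne F_1$. Hence $J_{n-1}<J_n$. Choose

$$J_{n-1}<c_1<c_2<c_3<J_n .$$

For $\beta\in\{0,1\}^k$, let $L_r(\beta,x)$ be the density of $r$ readings of $\beta$ relative to the law of $r$ readings of a uniform string. Its average over $\beta$ is $1$. If $\beta$ is uniform and $x$ consists of its readings, then $k^{-1}\log L_r\to J_r$ in probability, by the law of large numbers.

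Draw a table with $M=\lceil e^{c_2k}\rceil$ independent uniform strings for each $w$. Encode $w$ by one of its strings, chosen uniformly.

To decode, look for a string in the table with $L_n>e^{c_3k}$. The true string passes with probability tending to $1$. Every other string is independent of the readings, so by Markov's inequality it passes with probability at most $e^{-c_3k}$. Since $mMe^{-c_3k}\to0$, the expected error vanishes.

Given $w$, the density of $n-1$ readings is the average of $L_{n-1}(\beta,x)$ over its $M$ strings. Separate the terms at most $e^{c_1k}$ from the larger ones. At each $x$, the first part has variance at most $e^{c_1k}/M$ over the choice of table. The second part has expected integral $\epsilon_k=\Pr(L_{n-1}>e^{c_1k})$, which tends to $0$. The expected $L^1$ distance between the density and $1$ is therefore at most $(e^{c_1k}/M)^{1/2}+2\epsilon_k\to0$.

Sum both errors over $w$. For large $k$, some table makes the total less than $\eta$. ∎

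### 9.2 Proof of Theorem 3(i)

*If.* By Lemma 1, an $\varepsilon$-optimal strategy induces a distribution with $\int G_D\,d\mu_\varepsilon\le\varepsilon$ for all $D$. Any weak limit point as $\varepsilon\to0$ is obedient and generates $\gamma$.

*Only if.* Fix $\eta>0$, and encode each plan $s$ as follows. For each node $g$, split the label of $s|g$ into uniform additive shares, one for each source with $n_i(g)\ge1$. Encode the share of source $i$ by Lemma 3 with $n=n_i(g)$, and append it to that source's string. All these randomizations are independent, and independent of $\omega$ given $s$. For any $\mu$, drawing $(s,\omega)$ from $\mu$ now gives a noisy sampling structure.

At $h$, the agent can recover $s|h$ with error probability at most $|I|\eta$. If $g\not\preceq h$, she has fewer than $n_i(g)$ readings from some source $i$, and the other shares of $s|g$ are i.i.d. uniform. Her readings about $g$ then have a law within $\eta$ of one that does not depend on $s$. Hence the law of $X_h$ given $s$ is within $|H|\eta$ of a law that depends only on $s|h$.

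Let $\mathcal D_\eta$ be the set of arrays $D^\sigma$, defined as in Section 4.3, as $\sigma$ ranges over all strategies. This set does not depend on $\mu$. It has two properties.

- **(P1)** Its elements satisfy the flow condition, and satisfy adaptedness up to $2|H|\eta$. So every limit of its elements as $\eta\to0$ is a deviation rule.
- **(P2)** The array of the strategy that decodes $s|h$ and follows it converges to $\mathrm{Id}$ as $\eta\to0$.

Let $\mu$ be obedient with $K\mu=\gamma$. By (P1) and compactness, $\limsup_{\eta\to0}\sup_{D\in\mathcal D_\eta}\int G_D\,d\mu\le0$. By (P2), decoding and following is $\varepsilon$-optimal for small $\eta$, and its record distribution tends to $\gamma$. ∎

### 9.3 Proof of Theorem 3(ii)

With no outcomes, any array satisfying the flow condition is a Markov kernel on action sequences. Write $D\mu(\mathbf b,\omega)=\sum_{\mathbf a}D(\mathbf b|\mathbf a)\mu(\mathbf a,\omega)$. Let $R$ be the polytope of obedient distributions.

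**Lemma 4.** *For all $u$ outside a closed null set, the following holds. If $\mu$ is in the relative interior of $R$ and a deviation rule $D$ has $\int G_D\,d\mu=0$, then $D\mu=\mu$.*

*Proof.* Let $W_{\mathbf a}$ be the set of payoff functions for which some obedient distribution gives $\mathbf a$ positive probability. It is the projection of a set defined by finitely many polynomial inequalities. By the Tarski–Seidenberg theorem it is semialgebraic, so its boundary is closed and null. Exclude these boundaries. Also exclude the hyperplanes on which two sequences have equal payoffs in some state.

Suppose $D\mu\ne\mu$. Then $D(\mathbf a|\mathbf a)<1$ for some $\mathbf a$ of positive probability, so $u\in W_{\mathbf a}$.

The expected gain of $D$ is nonpositive on $R$ and vanishes at a relative interior point. Hence it vanishes on all of $R$. By Farkas' lemma there is $\lambda\ge0$ with $G_D+\sum_l\lambda_lG_{D_l}\ge0$ pointwise. The deviation rule

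$$D'=\frac{D+\sum_l\lambda_lD_l}{1+\sum_l\lambda_l}$$

thus has $G_{D'}\ge0$ everywhere and $D'(\mathbf a|\mathbf a)<1$.

View $D'$ as a Markov chain. Each function $u(\cdot,\omega)$ is subharmonic for it, and hence constant on each recurrent class. As there are no ties, every recurrent class is a single absorbing sequence. So $\mathbf a$ is transient.

Let $\tau(\mathbf b)$ be the expected time to absorption from $\mathbf b$. Under the payoff $u-\varepsilon\tau$, the gain of $D'$ rises by $\varepsilon$ at every transient sequence and is unchanged at the others. No distribution giving $\mathbf a$ positive probability is then obedient. Thus $u-\varepsilon\tau\notin W_{\mathbf a}$ for all $\varepsilon>0$. This places $u$ on the boundary of $W_{\mathbf a}$, a contradiction. ∎

Fix such a $u$, and a $\gamma$ in the relative interior of the rationalizable set $KR$. A linear map sends the relative interior of a convex set onto that of its image. So $\gamma=K\mu^*$ for some $\mu^*$ in the relative interior of $R$. Let $B$ be a closed ball of radius $r>0$ around $\mu^*$ in the affine hull of $R$, contained in that relative interior.

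We first check that $\mathcal D_\eta$ is compact and convex. Let $\nu$ be the law of the draws when $s$ is uniform. A strategy is described by its probabilities of selecting each $(h,a)$ given the draws. These are $X_h$-measurable functions with values in $[0,1]$ that satisfy the flow condition. Conversely, every such system comes from a strategy, by taking ratios as in Lemma 1. These systems form a convex, weak\*-compact subset of a finite power of $L^\infty(\nu)$, and $\mathcal D_\eta$ is its continuous linear image.

Now define

$$\Phi_\eta(\mu)=\Big\{D\mu:\ D\in\arg\max_{D'\in\mathcal D_\eta}\int G_{D'}\,d\mu\Big\}.$$

This is the set of joint distributions of actions and states under optimal strategies, in the noisy structure built on $\mu$. It has nonempty convex values and a closed graph. By Lemma 1, its values lie in $R$.

For small $\eta$, we have $\|\mu'-\mu\|\le r$ for all $\mu\in B$ and $\mu'\in\Phi_\eta(\mu)$. If not, take a convergent sequence of violations with $\eta\to0$. By (P1) and (P2), the limit is a point $\mu\in B$ and a deviation rule $D$ with $\int G_D\,d\mu\ge0$ and $\|D\mu-\mu\|\ge r$. Since $\mu$ is obedient, the gain is zero, which contradicts Lemma 4.

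For such $\eta$, the correspondence $\mu\mapsto\mu^*+\mu-\Phi_\eta(\mu)$ maps $B$ into itself. By Kakutani's theorem it has a fixed point $\mu$, and then $\mu^*\in\Phi_\eta(\mu)$. The noisy structure built on $\mu$ rationalizes $\gamma$ exactly.

Finally, a relative interior point of $KR$ gives positive probability to every record that can be rationalized. ∎

## References

Babichenko, Y., I. Talgam-Cohen, H. Xu and K. Zabarnyi (2022). Multi-channel Bayesian persuasion. *Proceedings of ITCS*.

Bergemann, D., B. Brooks and S. Morris (2022). Counterfactuals with latent information. *American Economic Review* 112.

Bergemann, D. and S. Morris (2016). Bayes correlated equilibrium and the comparison of information structures in games. *Theoretical Economics* 11.

Blakley, G. R. (1979). Safeguarding cryptographic keys. *Proceedings of the AFIPS National Computer Conference*.

Caplin, A. and D. Martin (2015). A testable theory of imperfect perception. *Economic Journal* 125.

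Chernoff, H. (1959). Sequential design of experiments. *Annals of Mathematical Statistics* 30.

de Oliveira, H. and R. Lamba (2025). Rationalizing dynamic choices. arXiv:2504.05251.

Dvoretzky, A., A. Wald and J. Wolfowitz (1951). Relations among certain ranges of vector measures. *Pacific Journal of Mathematics* 1.

Erdem, T. and M. Keane (1996). Decision-making under uncertainty: Capturing dynamic brand choice processes in turbulent consumer goods markets. *Marketing Science* 15.

Forges, F. (1986). An approach to communication equilibria. *Econometrica* 54.

Galperti, S. and J. Perego (2019). Belief meddling in social networks. Working paper.

Gittins, J. (1979). Bandit processes and dynamic allocation indices. *Journal of the Royal Statistical Society B* 41.

He, K., F. Sandomirskiy and O. Tamuz (2022). Private private information. arXiv:2112.14356.

Makris, M. and L. Renou (2023). Information design in multistage games. *Theoretical Economics* 18.

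Mandelbaum, A. (1986). Discrete multi-armed bandits and multi-parameter processes. *Probability Theory and Related Fields* 71.

Myerson, R. (1986). Multistage games with communication. *Econometrica* 54.

Myerson, R. (1997). Dual reduction and elementary games. *Games and Economic Behavior* 21.

Pattanayak, K. and V. Krishnamurthy (2020). Necessary and sufficient conditions for inverse reinforcement learning of Bayesian stopping time problems. arXiv:2007.03481.

Pearce, D. (1984). Rationalizable strategic behavior and the problem of perfection. *Econometrica* 52.

Rothschild, M. (1974). A two-armed bandit theory of market pricing. *Journal of Economic Theory* 9.

Shamir, A. (1979). How to share a secret. *Communications of the ACM* 22.

Shmaya, E. and L. Yariv (2016). Experiments on decisions under uncertainty: A theoretical framework. *American Economic Review* 106.

von Stengel, B. (1996). Efficient computation of behavior strategies. *Games and Economic Behavior* 14.

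Wald, A. (1949). Statistical decision functions. *Annals of Mathematical Statistics* 20.

Weitzman, M. (1979). Optimal search for the best alternative. *Econometrica* 47.

Wyner, A. (1975). The wire-tap channel. *Bell System Technical Journal* 54.
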